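\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\low}{\mathsf{L}}
\newcommand{\bs}{\backslash}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
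\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}

\title[CM values by holomorphic projection]{CM values of automorphic Green functions over totally real fields by holomorphic projection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bruinier and Yang computed the values of automorphic Green functions at CM cycles on orthogonal Shimura varieties over a totally real field. We give a short proof, valid in all dimensions and for all even lattices. It evaluates one coefficient of a holomorphic projection in two ways and needs no local computation at a finite place. The argument also supplies a term that is missing from the general statement of Bruinier and Yang. This term vanishes in their theorem on norms of CM values of modular functions for unimodular lattices, which we recover unchanged.
\end{abstract}

\maketitle

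\section{Introduction}

By a theorem of Gross and Zagier \cite{GZ1}, the norm of a difference of two singular moduli has an explicit factorization into small primes. Building on a method of Kudla \cite{Ku}, Schofer \cite{Sc} found such a formula for the CM values of Borcherds products. Bruinier and Yang \cite{BY1} extended it to automorphic Green functions, for which the central derivative of a Rankin $L$-function appears as an additional term.

These results concern quadratic spaces over $\Q$. Over a general totally real field $F$, Bruinier \cite{Br} constructed Green functions and analogues of Borcherds products as theta lifts of Whittaker forms. Their CM values were computed by Bruinier and Yang in \cite{BY2}. The purpose of this note is to give a simpler proof of the main result of that paper, and to correct it in one point.

Let $\X_K$ be the Shimura variety over $F$ of dimension $n\geq 1$ attached to an even lattice $L$ of rank $n+2$, as in Section~\ref{sect:2}. In this introduction only, we take $L$ to be unimodular. A Fourier polynomial $\calP=\sum_{m\gg0}c(m)q^{-m}$ determines a special divisor $Z(\calP)$, a Green function $\tilde\Phi(\cdot,\calP)$ for it, and a Hilbert cusp form $\xi(\calP)$ of weight $1+n/2$. Let $B(\calP)$ be the constant term of the product of $\calP$ with the normalized Eisenstein series of that weight. It is proportional to the degree of $Z(\calP)$.

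A totally positive subspace $W$ of dimension $n$ determines a CM cycle $Z(W)$ and lattices $P=W\cap L$ and $N=W^\perp\cap L$. Let $\Theta_P$ be the theta series of $P$. Let $\calE_N$ and $\calE_L$ be the derivatives of the incoherent Eisenstein series of $N$ and $L$, and let $\calE_N^{(0)}$ and $\calE_L^{(0)}$ be their holomorphic parts (Section~\ref{sect:3}). We write $\beta_N(0,0)$ for the constant term of the zero component of $\calE_N^{(0)}$, and $\CT$ for the constant term of a $q$-series. The following is a special case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
If $Z(W)$ does not meet the special divisors occurring in $Z(\calP)$, then
\[
\frac{\tilde\Phi(Z(W),\calP)}{\deg Z(W)}
=\CT\langle\calP,\Theta_P\otimes\calE_N^{(0)}-2\calE_L^{(0)}\rangle-L'(\xi(\calP),W,0)-\beta_N(0,0)B(\calP).
\]
\end{theorem}

As a consequence we obtain \cite[Theorem 1.1]{BY2}, with the divisor normalized as in \cite[Section 7]{BY2}. The general case is Corollary~\ref{cor:norm}.

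\begin{corollary}\label{cor:intro}
Assume in addition that $\X_K$ is geometrically connected, that $\calP$ has integral coefficients, and that $\xi(\calP)=0$ and $B(\calP)=0$. Let $R_\calP$ be a rational function on $\X_K$, defined over $F$, with divisor $\frac12Z(\calP)$. Then
\[
\log|\norm_{F/\Q}R_\calP(Z(W))|=\deg Z(W)\Big(\log C-\frac14\CT\langle\calP,\Theta_P\otimes\calE_N^{(0)}\rangle\Big)
\]
with a constant $C>0$ that does not depend on $W$.
\end{corollary}

The last term in Theorem~\ref{thm:intro} is absent from \cite[Theorem 7.2]{BY2}. The formula printed there holds exactly when this term, or its analogue for general $L$, vanishes. In Section~\ref{sect:7} we give an example in which it does not vanish, and we locate the omission.

The proof runs as follows. For a suitable Eisenstein series $E_W$, the form
\[
G=\Theta_P\otimes\calE_N-2\calE_L-E_W
\]
is square integrable. Let $a(v)q^m$ be a term of its Fourier expansion. By the Siegel--Weil formula for binary forms, $v_j^2\,\partial a/\partial v_j$ is a coefficient of the theta kernel at the $j$-th real place, averaged over the CM cycle. In particular it depends on $v_j$ alone. Holomorphic projection takes the mean of $a$ with respect to a product of gamma distributions. By Fubini's theorem, this mean is $a(\infty)$ minus the sum of the integrals of the $\partial a/\partial v_j$ against the distribution function. The distribution function is the radial part of the Whittaker form, so these integrals are the CM values. The mean is the $L$-derivative, and $a(\infty)$ gives the remaining terms.

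In \cite{BY2} the Fourier expansions of $\calE_L$ and $\calE_N$ are first computed from local Whittaker functions, with a case analysis for the constant term. Both series are then split into $[F:\Q]+1$ non-modular pieces, the growth of the pieces is estimated, and Stokes' theorem is applied twice. Here the local computations and the splitting are not needed, and one use of Fubini's theorem replaces the two boundary computations. We also do without the Siegel--Weil formula in rank $n+2$. The cases $n=1,2$, for which \cite{BY2} only indicates modifications, are covered by the same argument as all others. From \cite{BY2} we take only definitions. The local computations of that paper remain necessary if one wants to read off prime factorizations from the final formula.

Several ideas below come from earlier work. The combination of the Siegel--Weil formula with the lowering operator is that of \cite{Ku}, \cite{Sc}, \cite{BY1}. The difference $\Theta_P\otimes\calE_N-2\calE_L$ and the summation over all real places are from \cite{BY2}. Holomorphic projection is due to Sturm \cite{St}. It is applied to mixed theta--Eisenstein series, after subtraction of Eisenstein series, in \cite{GZ2}, \cite{YZZ}, and recently for unitary groups in \cite{Gu}. In those works explicit Fourier coefficients are projected and compared with an explicit Green kernel. For $F=\Q$, Ehlen and Sankaran \cite{ES} describe Green functions through preimages under the lowering operator, which is close to our point of view. The resolvent argument in Section~\ref{sect:5} is Selberg's \cite{Se}; see \cite{Ma} for its use in holomorphic projection.

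Sections~\ref{sect:2}--\ref{sect:4} contain the definitions and the facts on Eisenstein series that we need. Section~\ref{sect:5} treats holomorphic projection, Section~\ref{sect:6} contains the main theorem, and Section~\ref{sect:7} the example.

\section{Quadratic spaces and special cycles}\label{sect:2}

The setting is that of \cite[Section 7]{BY2}. Let $F$ be totally real, with real embeddings $\sigma_1,\dots,\sigma_d$, different $\partial$ and discriminant $D$. Let $(\V,Q)$ be a totally positive definite incoherent quadratic space over $\A_F$ of rank $n+2\geq3$. Thus for each $j$ there is a quadratic space $V_j$ over $F$ which has signature $(n,2)$ at $\sigma_j$ and agrees with $\V$ at all other places. We identify the finite adelic part of each $V_j$ with $\hat\V$. As in \cite{BY2}, the $V_j$ are assumed to be anisotropic or of Witt rank less than $n$.

Let $L\subset\hat\V$ be an even $\hat\calO_F$-lattice with dual $L'$. Let $K\subset\GSpin(\hat\V)$ be a compact open subgroup which preserves $L$ and acts trivially on $L'/L$. The Shimura variety $\X_K$ over $F$ has the complex fibres
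\[
X_{K,j}=\GSpin(V_j)(F)\bs\D_j\times\GSpin(\hat\V)/K\qquad(j=1,\dots,d),
\]
where $\D_j$ is the space of oriented negative planes in $V_j\otimes_{\sigma_j}\R$. For $\mu\in L'/L$ and totally positive $m\in Q(\mu)+\partial^{-1}$ there is a special divisor $Z(m,\mu)$ on $\X_K$. A point $[z,h]\in X_{K,j}$ lies on it if and only if some $x\in V_j\cap h(\mu+L)$ with $Q(x)=m$ is orthogonal to $z$.

Let $W$ be a totally positive definite space over $F$ of dimension $n$, with embeddings into $\V$ and into all $V_j$ that agree at the finite places. Its complement $W_j^\perp\subset V_j$ gives two points $z_j^\pm\in\D_j$ and a torus $T_j=\GSpin(W_j^\perp)$. The CM cycle $Z(W)$ has the fibres
\[
Z_j(W)=T_j(F)\bs\{z_j^\pm\}\times T_j(\hat F)/(K\cap T_j(\hat F))\longrightarrow X_{K,j}.
\]
All points are counted with the same multiplicity $2/w_K$, where $w_K$ is the number of roots of unity in $K\cap T_j(F)$. The degree of $Z_j(W)$ does not depend on $j$ and is denoted by $\deg Z(W)$. We put $P=W\cap L$ and $N=\hat W^\perp\cap L$.

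Let $S_L$ be the span of the characteristic functions $\chi_\mu$ of the cosets $\mu\in L'/L$. It carries the Weil representation $\rho_L$ and the bilinear pairing $\langle\cdot,\cdot\rangle$ for which the $\chi_\mu$ are orthonormal. We regard $S_P\otimes S_N$-valued functions as $S_L$-valued by means of the transpose of the inclusion $S_L\subset S_P\otimes S_N$. This equivariant map sends $\chi_\nu\otimes\chi_{\nu'}$ to $\chi_{\nu+\nu'}$ if $\nu+\nu'\in L'$, and to $0$ otherwise.

\section{Theta functions and Eisenstein series}\label{sect:3}

For $\tau=u+iv\in\H^d$ and $m\in F$ we write $m_j=\sigma_j(m)$, $q^m=e^{2\pi i\tr(m\tau)}$ and $\norm(v)=v_1\cdots v_d$. We put
\[
s_0=n/2,\qquad\kappa=s_0+1.
\]
The letter $\kappa$ also denotes the parallel weight, and $\kappa(j)$ is obtained from it by lowering the $j$-th entry by $2$. The $(m,\mu)$-th \emph{coefficient} of a form is the function of $v$ that multiplies $q^m\chi_\mu$ in its Fourier expansion. The operator $\low_j=-2iv_j^2\,\partial/\partial\bar\tau_j$ takes weight $\kappa$ to weight $\kappa(j)$ and acts on coefficients as $v_j^2\,\partial/\partial v_j$.

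\subsection{Eisenstein series}
As usual, a form $f$ of weight $k$ for $\rho_L$ is identified with a function on $\SL_2(F)\bs\widetilde{\SL}_2(\A_F)$ by $f(\tau)=v^{-k/2}f(g_\tau)$, where $g_\tau=n(u)m(\sqrt v)$. In terms of the Iwasawa decomposition $g=n(b)m(a)k$ we define the height $H(g)=|a|^2$, so that $H(g_\tau)=\norm(v)$. With the Weil representation $\omega$ and the Gaussian $\varphi_\infty$ on $\V_\infty$, put
\[
\phi_L(g)=\sum_{\mu\in L'/L}\big(\omega(g)(\chi_\mu\otimes\varphi_\infty)\big)(0)\,\chi_\mu.
\]
This function transforms on the left by a character of the Borel subgroup. On the right it transforms by the representation of the maximal compact subgroup dual to $S_L\otimes\varphi_\infty$. Let $I_L$ be the space of all $S_L$-valued functions with these two laws. Any $\phi\in I_L$ is determined by $\phi(1)$ and is $O(H^{\kappa/2})$. We have $\phi_L(1)=\chi_0$.

For $\phi\in I_L$ we have the Eisenstein series of weight $\kappa$
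\[
E(g,s;\phi)=\sum_{\gamma}\big(H^{(s-s_0)/2}\phi\big)(\gamma g),
\]
where $\gamma$ runs over $\SL_2(F)$ modulo the upper triangular matrices on the left. Let $E_j(g,s;\phi)$ be the series obtained by changing the weight of $\phi$ to $\kappa(j)$ while keeping $\phi(1)$. Termwise differentiation gives
\begin{equation}\label{eq:lower}
\low_jE(\tau,s;\phi)=\tfrac12(s-s_0)E_j(\tau,s;\phi).
\end{equation}
The constant term of $E(g,s;\phi)$ is
\begin{equation}\label{eq:const}
H^{(s-s_0)/2}\phi+H^{-(s+s_0)/2}M(s)\phi,
\end{equation}
where $M(s)\colon I_L\to I_L$ is given by the intertwining operator. All of this applies to $N$ as well, with $s_0=0$ and $\kappa=1$. Defining $\phi_P$ in the same way, we have $\phi_P\otimes\phi_N=\phi_L$ and $\phi_P\otimes I_N\subset I_L$.

We use three standard facts about Eisenstein series of arbitrary weight. See \cite[I.2, IV.1, IV.3]{MW}, and \cite[Chapter 13]{AS} for Whittaker functions.

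\begin{enumerate}
\item[(E1)] They are meromorphic in $s$, with the same poles as their constant terms. They are holomorphic on $\Re s=0$, and their poles in $\Re s>0$ are simple. They are orthogonal to cusp forms.
\item[(E2)] On a Siegel set they differ from their constant terms by rapidly decreasing functions. The same holds for their derivatives in $g$ and $s$, and for $\Theta_P$, whose constant term is $\phi_P$.
\item[(E3)] They are Laplace eigenfunctions of moderate growth. Hence in weight $k$ their $(m,\mu)$-th coefficient, for $m\neq0$, has the form $c(s)\prod_iw_{k_i,s}(4\pi m_iv_i)$. Here $c$ is holomorphic wherever the series is, and
\[
w_{k,s}(y)=|y|^{-k/2}e^{y/2}W_{\operatorname{sgn}(y)k/2,\,s/2}(|y|).
\]
Locally uniformly in $s$, this function tends to $1$ as $y\to+\infty$ and to $0$ as $y\to-\infty$. For $y>0$ one has $w_{k,k-1}(y)=1$.
\end{enumerate}

For $\phi\in I_L$ the series $E(\tau,s;\phi)$ is holomorphic at $s_0$. Indeed, \eqref{eq:lower} is holomorphic there by (E1). Applying $\low_j$ to \eqref{eq:const} multiplies the second term by $-\frac12(s+s_0)v_j$, so $M(s)\phi$ has no pole at $s_0>0$, and (E1) applies again. We may therefore put
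\[
\calE_L(\tau)=E'(\tau,s_0;\phi_L),\qquad\calE_N(\tau)=E'(\tau,0;\phi_N).
\]

\subsection{The Siegel--Weil formula}
For $[z,h]\in X_{K,j}$ the Siegel theta function is
\begin{equation}\label{eq:theta}
\Theta_{L,j}(\tau,z,h)=v_j\sum_{\mu\in L'/L}\ \sum_{x\in V_j\cap h(\mu+L)}e^{4\pi v_jQ(x_z)}q^{Q(x)}\chi_\mu,
\end{equation}
where $x_z$ is the projection of $x$ to the negative plane $z$. On $Z_j(W)$ it factors as $\Theta_P\otimes\Theta_{N,j}$, with $\Theta_{N,j}$ the corresponding function for $W_j^\perp$. The Siegel--Weil formula for this anisotropic binary space (\cite{KR}, \cite[Section 2.1]{YZZ}) is the first of the equalities
\begin{equation}\label{eq:SW}
\frac1{\deg Z(W)}\sum_{[z,h]\in Z_j(W)}\Theta_{N,j}(\tau,z,h)=\tfrac12E_j(\tau,0;\phi_N)=\low_j\calE_N(\tau),
\end{equation}
and the second follows from \eqref{eq:lower}. By \eqref{eq:const}, the constant term of $\calE_N$ is
\[
\tfrac12\log H\cdot(\phi_N-M(0)\phi_N)+M'(0)\phi_N.
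\]
The left side of \eqref{eq:SW} has constant term $v_j\chi_0$, which forces $M(0)\phi_N=-\phi_N$. So the constant term of $\calE_N$ is
\begin{equation}\label{eq:constN}
\log H\cdot\phi_N+M'(0)\phi_N.
\end{equation}

\subsection{Holomorphic parts}\label{sect:3.3}
Let $m\neq0$. By (E3) and Cauchy's formula, the $(m,\mu)$-th coefficient of $\calE_L$ has a limit $\beta_L(m,\mu)$ as all $v_i\to\infty$. The limit is $0$ unless $m\gg0$. We define $\beta_N(m,\nu)$ likewise, and we write $(M'(0)\phi_N)(1)=\sum_\nu\beta_N(0,\nu)\chi_\nu$. The holomorphic parts are the series
\[
\calE_L^{(0)}=\sum_{\mu}\sum_{m\gg0}\beta_L(m,\mu)q^m\chi_\mu,\qquad
\calE_N^{(0)}=\sum_{\nu}\Big(\beta_N(0,\nu)+\sum_{m\gg0}\beta_N(m,\nu)q^m\Big)\chi_\nu.
\]
They agree with those of \cite[Section 4]{BY2}, which are obtained by discarding the logarithmic and the decaying terms. Finally we introduce
\begin{equation}\label{eq:EW}
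E_W(\tau)=E(\tau,s_0;\psi_W),\qquad\psi_W=\phi_P\otimes M'(0)\phi_N\in I_L.
\end{equation}
By (E3), its coefficients of index $m\gg0$ do not depend on $v$.

\section{Automorphic Green functions}\label{sect:4}

For $\Re\alpha>0$ we denote the gamma density and its distribution function by
\[
p_\alpha(y)=\frac{y^{\alpha-1}e^{-y}}{\Gamma(\alpha)},\qquad\gamma_\alpha(y)=\int_0^yp_\alpha(x)\,dx.
\]
Given $\mu$ and a totally positive $m\in Q(\mu)+\partial^{-1}$, we use the coordinates $y_i=4\pi m_iv_i$. In this notation the harmonic Whittaker form and the theta kernel of \cite[Sections 5 and 7]{BY2} are
\[
f^{(j)}_{m,\mu}=\gamma_{s_0}(y_j)\,e^{y_j}\prod_{i\neq j}\frac{(4\pi m_i)^{s_0}}{\Gamma(s_0)}\cdot\overline{q^m}\,\chi_\mu,
\qquad
\tilde\Theta_j=\Theta_{L,j}-E_j(\tau,s_0;\phi_L).
\]
The hypothesis on the Witt rank ensures that $E_j(\tau,s;\phi_L)$ is regular at $s_0$, and by \eqref{eq:lower} its value there is $2\low_j\calE_L$. The Green function $\tilde\Phi^{(j)}_{m,\mu}(z,h)$ is defined as the value at $s=0$ of
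\begin{equation}\label{eq:green}
\frac1{\sqrt D}\int_{\R_{>0}^d}\bigg(\int_{\calO_F\bs\R^d}\langle f^{(j)}_{m,\mu}(\tau),\tilde\Theta_j(\tau,z,h)\rangle\,du\bigg)\frac{\norm(v)^{\kappa+s}}{v_j^\kappa}\,\frac{dv}{\norm(v)^2}.
\end{equation}
The integral is taken for $1-\kappa/2<\Re s<1$, and for $n\leq2$ it is continued analytically to $s=0$. We use nothing about this function beyond its definition. For the sum over a CM cycle, the proof below gives the convergence, the continuation to $0<\Re s<1$, and the limit at $s=0$.

A \emph{principal part polynomial} is a finite sum $\calP=\sum c(m,\mu)q^{-m}\chi_\mu$ over pairs $(m,\mu)$ as above. We put $Z(\calP)=\sum c(m,\mu)Z(m,\mu)$. We call $Z(W)$ and $Z(\calP)$ \emph{disjoint} if $Z(W)$ meets no $Z(m,\mu)$ with $c(m,\mu)\neq0$. This is the sense in which the hypothesis is used in \cite{BY2}, and it makes every term of the CM value
\[
\tilde\Phi(Z(W),\calP)=\sum_{m,\mu}c(m,\mu)\sum_{j=1}^d\ \sum_{[z,h]\in Z_j(W)}\tilde\Phi^{(j)}_{m,\mu}(z,h)
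\]
finite. Let $(\cdot,\cdot)$ be the Petersson product. The cusp form $\xi(\calP)$ is characterized by
\begin{equation}\label{eq:xi}
(g,\xi(\calP))=\CT\langle\calP,g\rangle
\end{equation}
for all holomorphic cusp forms $g$ of weight $\kappa$ for $\rho_L$. We also put
\[
L(g,W,s)=\big(\Theta_P\otimes E(\cdot,s;\phi_N),\,g\big),\qquad B(\calP)=\CT\langle\calP,E(\cdot,s_0;\phi_L)\rangle.
\]
The function $L(\xi(\calP),W,s)$ does not depend on the normalization of the Petersson product.

\section{Holomorphic projection}\label{sect:5}

Let $\calH_k$ be the Hilbert space of square integrable forms of weight $k$ for $\rho_L$. Fix $(m,\mu)$ with $m\gg0$, and let $a_G(y)$ be the $(m,\mu)$-th coefficient of $G\in\calH_k$. We use multi-index notation.

\begin{lemma}\label{lem:bound}
If $r_j>k_j/2$ for all $j$, then $\int_{\R_{>0}^d}|a_G(y)|\,y^{r-1}e^{-\tr y}\,dy=O(\|G\|)$ for $G\in\calH_k$.
\end{lemma}

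\begin{proof}
For $Y\in(2^\Z)^d$ let $U_Y\subset\calO_F\bs\H^d$ be given by $Y_j\leq v_j\leq2Y_j$. Its hyperbolic volume is $O(\norm(Y)^{-1})$. If an element of $\SL_2(\calO_F)$ with bottom row $(c,c')$ takes $\tau\in U_Y$ into $U_Y$, then $|c_j\tau_j+c'_j|^2\leq2$ for all $j$. A coordinate box in $\R^d$ of volume less than $1$ contains at most one element of $\calO_F$. So there are $O(1+\norm(Y)^{-1})$ choices for $c$, and $O(1)$ choices of $c'$ for each. The Cauchy--Schwarz inequality now gives
\[
\int_{U_Y}|G|\,v^{k/2}\,\frac{du\,dv}{\norm(v)^2}=O\big((1+\norm(Y)^{-1})\|G\|\big).
\]
Hence $U_Y$ contributes $O\big(Y^{r-k/2}(1+\norm(Y))e^{-2\pi\tr(mY)}\|G\|\big)$ to the integral in the lemma. This is summable over $Y$.
\end{proof}

For $\Re\alpha>\kappa/2$ we therefore have a bounded linear form on $\calH_\kappa$,
\[
\ell_\alpha(G)=\int_{\R_{>0}^d}a_G(y)\,p_\alpha(y_1)\cdots p_\alpha(y_d)\,dy,
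\]
which is holomorphic in $\alpha$. For $n>2$ the point $\alpha=s_0$ lies in this range, and the next result is the classical projection formula.

\begin{proposition}\label{prop:proj}
For $G\in\calH_\kappa$ the function $\ell_\alpha(G)$ continues holomorphically to $\Re\alpha>s_0$, and
\[
\lim_{\alpha\downarrow s_0}\ell_\alpha(G)=\big(G,\xi(q^{-m}\chi_\mu)\big).
\]
\end{proposition}

\begin{proof}
Regard $\low_j\colon\calH_\kappa\to\calH_{\kappa(j)}$ as a closed operator on its maximal domain. Then $\Delta_j=\low_j^*\low_j$ is self-adjoint and non-negative, and its kernel is $\ker\low_j$. Let $\pi_j$ be the orthogonal projection onto this kernel. In the sense of distributions, $\Delta_j$ acts on $a_G$ as the operator $\mathcal D=-y^2\partial_y^2+(y^2-\kappa y)\partial_y$ in the variable $y_j$. Its transpose satisfies
\[
\mathcal D^tp_\alpha=-(\alpha-s_0)(yp_\alpha)'=\lambda(p_{\alpha+1}-p_\alpha),\qquad\lambda=\alpha(\alpha-s_0).
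\]
So, by integration by parts, applying $\Delta_j+\lambda$ to a form in the domain of $\Delta_j$ has the effect of replacing $p_\alpha(y_j)$ by $\lambda p_{\alpha+1}(y_j)$ in the integral. To justify this, insert the cutoff $\prod_i\theta(\varepsilon\log y_i)$, where $\theta\in C_c^\infty(\R)$ equals $1$ near $0$. The terms containing derivatives of the cutoff are $O(\varepsilon(1+y_j))$ times the original integrand, so they disappear as $\varepsilon\to0$ by Lemma~\ref{lem:bound}.

If $\Re\alpha>s_0$, then $\lambda\notin(-\infty,0]$, so $R_j=\lambda(\Delta_j+\lambda)^{-1}$ is bounded and holomorphic in $\alpha$. Treating the variables one after another, we obtain
\[
\ell_\alpha(G)=\ell_{\alpha+1}(R_1\cdots R_dG)
\]
for $\Re\alpha$ large, with the $R_j$ in any order. Since $s_0+1>\kappa/2$, the right side is holomorphic for $\Re\alpha>s_0$.

As $\alpha\downarrow s_0$ we have $\lambda\downarrow0$. By the spectral theorem, $\|R_j\|\leq1$ and $R_j\to\pi_j$ strongly. Hence $\ell_\alpha(G)$ tends to $\ell_\kappa(\pi_1\cdots\pi_dG)$, which equals $(G,g)$ for some $g\in\calH_\kappa$ independent of $G$. Any $\pi_j$ can be placed last, so $\pi_jg=g$ for all $j$. Thus $g$ is holomorphic and square integrable of weight $\kappa>1$, hence a cusp form. If $G$ is a holomorphic cusp form, it is fixed by all $\pi_j$ and $a_G$ is constant, so $(G,g)=a_G$. By \eqref{eq:xi}, this means that $g=\xi(q^{-m}\chi_\mu)$.
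\end{proof}

\section{CM values of automorphic Green functions}\label{sect:6}

\subsection{The main formula}
We apply Proposition~\ref{prop:proj} to
\[
G=\Theta_P\otimes\calE_N-2\calE_L-E_W.
\]

\begin{lemma}\label{lem:L2}
The forms $G$ and $\low_jG$ are square integrable. For every holomorphic cusp form $g$ we have $(G,g)=L'(g,W,0)$.
\end{lemma}

\begin{proof}
We work on an adelic Siegel set and ignore rapidly decreasing functions. By (E2) and \eqref{eq:constN}, the form $\Theta_P\otimes\calE_N$ equals $\log H\cdot\phi_L+\psi_W$. This is exactly what the first term of \eqref{eq:const} contributes to $2\calE_L+E_W$. Hence $G$ equals $H^{-s_0}(\log H\cdot\phi_1+\phi_2)$ with $\phi_1,\phi_2\in I_L$. So $G$ and its Lie derivatives are $O(H^{(1-s_0)/2}\log H)$ as $H\to\infty$. They are square integrable, since the measure is $dH/H^2$ and $s_0>0$. The second assertion follows from (E1).
\end{proof}

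\begin{lemma}\label{lem:coeff}
Suppose that $Z(W)$ does not meet $Z(m,\mu)$. Then $\partial a_G/\partial y_j=t_j(y_j)$ depends only on $y_j$ and is $O(y_j^{-2})$ as $y_j\to\infty$. Moreover,
\begin{equation}\label{eq:a}
a_G(y)=a_\infty-\sum_{j=1}^d\int_{y_j}^\infty t_j(x)\,dx,
\end{equation}
where $a_\infty$ is the $(m,\mu)$-th coefficient of $\Theta_P\otimes\calE_N^{(0)}-2\calE_L^{(0)}-E_W$.
\end{lemma}

\begin{proof}
By \eqref{eq:SW} we have
\begin{equation}\label{eq:key}
\low_j(G+E_W)=\frac1{\deg Z(W)}\sum_{[z,h]\in Z_j(W)}\tilde\Theta_j(\tau,z,h).
\end{equation}
The $(m,\mu)$-th coefficient of the left side is $v_j^2\,\partial a_G/\partial v_j$, because that of $E_W$ is constant. By (E3), the coefficient of $E_j(\tau,s_0;\phi_L)$ depends only on $v_j$ and is bounded as $v_j\to\infty$. The same is true for \eqref{eq:theta}, since by hypothesis $Q(x_z)<0$ in every term of index $(m,\mu)$. This proves the first assertion, and it gives \eqref{eq:a} with some constant $a_\infty$.

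To find the constant, let $v=(T,\dots,T)$ and $T\to\infty$. The terms $2\calE_L$ and $E_W$ give the stated limits by Section~\ref{sect:3.3}. If $b(m',\nu)$ denotes the $(m',\nu)$-th coefficient of $\calE_N$, then the $(m,\mu)$-th coefficient of $\Theta_P\otimes\calE_N$ is
\[
\sum_{\substack{x\in P',\ \nu\in N'/N\\x+\nu\in\mu+L}}b(m-Q(x),\nu).
\]
Since $\calE_N=O(\log T)$, we have $b(m',\nu)=O(e^{2\pi T\tr m'}\log T)$ uniformly in $m'$. So the sum of the terms with $\tr Q(x)>\tr m$ tends to $0$. Finitely many terms remain, and those with $Q(x)\neq m$ tend to $\beta_N(m-Q(x),\nu)$. If $Q(x)=m$, then $\nu\neq0$, for otherwise $[z_j^\pm,1]$ would lie on $Z(m,\mu)$. In that case $b(0,\nu)=\beta_N(0,\nu)$ by \eqref{eq:constN}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq1$, let $L$ be any even lattice, and let $\calP$ be any principal part polynomial such that $Z(W)$ and $Z(\calP)$ are disjoint. Then
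\[
\frac{\tilde\Phi(Z(W),\calP)}{\deg Z(W)}=\CT\langle\calP,\Theta_P\otimes\calE_N^{(0)}-2\calE_L^{(0)}-E_W\rangle-L'(\xi(\calP),W,0).
\]
\end{theorem}

\begin{proof}
Both sides are linear in $\calP$, so we may take $\calP=q^{-m}\chi_\mu$. Lemma~\ref{lem:bound}, applied to $\low_jG$, shows that $\int_0^1|t_j(y)|y^r\,dy<\infty$ for $r>\kappa/2$. Put $t=t_1+\dots+t_d$, a function of one variable. We integrate \eqref{eq:a} against $\prod_ip_\alpha(y_i)$. For $\Re\alpha>\kappa/2$, Fubini's theorem gives
\[
\int_0^\infty t(y)\gamma_\alpha(y)\,dy=a_\infty-\ell_\alpha(G).
\]
By Proposition~\ref{prop:proj} and Lemma~\ref{lem:L2}, this function continues to $\Re\alpha>s_0$. As $\alpha\downarrow s_0$ it tends to $a_\infty-L'(\xi(\calP),W,0)$, which is the right side of the theorem.

On the other hand, sum \eqref{eq:green} over $Z_j(W)$ and over $j$, and divide by $\deg Z(W)$. By \eqref{eq:key}, the integral over $u$ picks out $v_j^2\,\partial a_G/\partial v_j$. Each $v_i$ with $i\neq j$ then contributes a gamma integral. With $\alpha=s_0+s$ the result is
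\[
\norm(4\pi m)^{-s}\bigg(\frac{\Gamma(\alpha)}{\Gamma(s_0)}\bigg)^{d-1}\int_0^\infty t(y)\eta_\alpha(y)\,dy,\qquad\eta_\alpha(y)=y^{\alpha-s_0}\gamma_{s_0}(y).
\]
The factor in front is $1$ at $s=0$. It remains to see that $\eta_\alpha$ and $\gamma_\alpha$ lead to the same limit. Locally uniformly on the strip $s_0-\frac12<\Re\alpha<s_0+1$ we have
\begin{equation}\label{eq:eta}
\eta_{s_0}=\gamma_{s_0},\qquad
\eta_\alpha(y)-c(\alpha)\gamma_\alpha(y)=
\begin{cases}O(y^{\Re\alpha+1}),&y\to0,\\O(1+y^{\Re\alpha-s_0}),&y\to\infty,\end{cases}
\end{equation}
with $c$ holomorphic and $c(s_0)=1$, namely $c(\alpha)=\Gamma(\alpha+1)/\Gamma(s_0+1)$. On this strip $\Re\alpha+1>\kappa/2$. Hence $\int_0^\infty t\cdot(\eta_\alpha-c(\alpha)\gamma_\alpha)\,dy$ is holomorphic there, and it vanishes at $\alpha=s_0$.
\end{proof}

\begin{remark}\label{rem:max}
Suppose that $L'/L$ has no non-zero isotropic element, as is the case for unimodular $L$. By translation invariance, $\beta_N(0,\nu)=0$ unless $\nu$ is isotropic. An isotropic $\nu\in N'\cap L'$ lies in $L$, hence in $N$. Therefore $\psi_W(1)=\beta_N(0,0)\chi_0$, so that $\psi_W=\beta_N(0,0)\phi_L$ and
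\[
\CT\langle\calP,E_W\rangle=\beta_N(0,0)B(\calP).
\]
This gives Theorem~\ref{thm:intro}.
\end{remark}

\subsection{Norms of CM values}
Bruinier's Green function $\Phi^{(j)}(\cdot,\calP)$ is defined with a different regularization \cite{Br}. In \eqref{eq:green} one puts $s=0$, replaces $\tilde\Theta_j$ by $\Theta_{L,j}$, and replaces $\gamma_{s_0}$ by
\[
\eta_\alpha(y)=\frac{y^\alpha e^{-y}}{\Gamma(2\alpha-s_0+1)}\,{}_1F_1(\alpha-s_0+1;2\alpha-s_0+1;y).
\]
The integral converges for large $\Re\alpha$ and continues meromorphically, and one takes the constant term of its Laurent expansion at $\alpha=s_0$.

Suppose that $\calP$ has integral coefficients and that $\xi(\calP)=0$ and $B(\calP)=0$. By \cite[Theorem 1.3]{Br} we then have $\Phi^{(j)}(\cdot,\calP)=-\log|\Psi_j|^2$, where $\Psi_j$ is a meromorphic modular form on $X_{K,j}$ of weight $0$, with a multiplier of finite order and with divisor $Z(\calP)$.

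\begin{corollary}\label{cor:norm}
For such $\calP$, let $R_\calP$ be a rational function on $\X_K$, defined over $F$, with divisor $\frac12Z(\calP)$. There is a locally constant function $C>0$ on $\coprod_jX_{K,j}$ such that, for every $Z(W)$ disjoint from $Z(\calP)$,
\[
\log|\norm_{F/\Q}R_\calP(Z(W))|=\log C(Z(W))-\frac{\deg Z(W)}4\CT\langle\calP,\Theta_P\otimes\calE_N^{(0)}-E_W\rangle.
\]
Here $R_\calP$ and $C$ are evaluated multiplicatively on cycles.
\end{corollary}

\begin{proof}
By the power series and the asymptotics of ${}_1F_1$ \cite[Chapter 13]{AS}, the new family $\eta_\alpha$ is bounded as $y\to\infty$ and satisfies \eqref{eq:eta} with $c(\alpha)=\Gamma(\alpha+1)/\Gamma(2\alpha-s_0+1)$. So $\int_0^\infty t\eta_\alpha\,dy$ converges for $\Re\alpha>\kappa/2$, and its continuation has the same limit at $s_0$ as before. The function $\Theta_{L,j}-\tilde\Theta_j$ does not depend on $(z,h)$, so it cancels in the difference of the averages over two CM cycles. It follows that $(\Phi-\tilde\Phi)(Z(W),\calP)/\deg Z(W)$ is independent of $W$.

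A power of $\sigma_j(R_\calP)^2/\Psi_j$ is a holomorphic function on $X_{K,j}$ without zeros. It is locally constant, by compactness or by the Koecher principle. Hence $\log|\sigma_j(R_\calP)|+\frac14\Phi^{(j)}(\cdot,\calP)$ is locally constant. We sum over $Z_j(W)$ and over $j$, apply Theorem~\ref{thm:main}, and absorb the terms that do not depend on $W$ into $C$.
\end{proof}

If the $X_{K,j}$ are connected, then $\log C(Z(W))$ is a constant multiple of $\deg Z(W)$. Together with Remark~\ref{rem:max}, this proves Corollary~\ref{cor:intro}.

\section{An example}\label{sect:7}

We show that $E_W$ cannot be omitted from Theorem~\ref{thm:main}. Take $F=\Q$ and $L=P\oplus N$, where $P$ is the $E_8$ lattice and $N$ is the ring of integers of $\Q(\sqrt{-7})$ with the negative of the norm form. Let $W=P\otimes\Q$. Then $n=8$, and $L'/L\cong\Z/7\Z$ has no non-zero isotropic element.

Let $\Lambda(s)=\Lambda(1-s)$ be the completed $L$-function of the quadratic character of conductor $7$. In this case $M(s)\phi_N=-\frac{\Lambda(s)}{\Lambda(s+1)}\phi_N$, see \cite{KRY}. The Hadamard product over the zeros $\rho$ of $\Lambda$ gives
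\[
\beta_N(0,0)=2\,\frac{\Lambda'(1)}{\Lambda(1)}=2\sum_\rho\Re\frac1{1-\rho}>0.
\]
The holomorphic Eisenstein series $E(\tau,s_0;\phi_L)$ of weight $5$ is non-zero, and the line $\C\chi_0$ is not stable under $\rho_L$. So it has a non-zero coefficient of some index $(m,\mu)$ with $\mu\neq0$, and necessarily $m>0$. For $\calP=q^{-m}\chi_\mu$ the cycles $Z(W)$ and $Z(\calP)$ are disjoint, because $\mu+L$ does not meet $W$. By Remark~\ref{rem:max}, $\CT\langle\calP,E_W\rangle\neq0$.

\begin{remark}
The term is lost in the proof of \cite[Theorem 7.2]{BY2} when $G+E_W$ is unfolded against a Poincar\'e series. Unfolding is not valid for $E_W$: the integral defining $\ell_{s_0}$ returns its Fourier coefficient, whereas its Petersson product with a cusp form is zero.

The correction agrees with the known formula over $\Q$. In the situation of Remark~\ref{rem:max}, a harmonic Maass form with principal part $\calP$ has constant term $-B(\calP)\chi_0$, which contributes $-\beta_N(0,0)B(\calP)$ to the constant term in \cite[Theorem 4.7]{BY1}. The computations in \cite[Section 8]{BY2} are not affected, since Remark~\ref{rem:max} applies there and $B(\calP)=0$.
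\end{remark}

\end{document}
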